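\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}

\title{A deterministic algorithm for drawing dense graphs with few crossings, and the hardness of improving its error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

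\begin{abstract}
We give a deterministic $n^{2+o(1)}$-time algorithm that draws any $n$-vertex graph $G$ with at most $\crs(G)+n^4/(\log n)^{1/2-o(1)}$ crossings. The previous error term, due to Solé-Pi, was $O(n^4/(\log\log n)^\delta)$, and the drawing was found by a randomized algorithm.

We also prove that approximating $\crs(G)$ within $n^{4-\delta}$ is NP-hard under randomized reductions, and that any exponent larger than $1/2$ in our bound would give a randomized $2^{s^{1-\Omega(1)}}$-time algorithm for 3SAT with $s$ clauses. Both results rest on a comparison theorem for crossing numbers. This theorem also shows that the normalized crossing number is Lipschitz in the cut distance, up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Unless they are called weighted graphs or multigraphs, our graphs are finite and simple.

A \textit{drawing} of a graph $G$ places its vertices at distinct points of the plane and joins the ends of each edge by a simple curve that avoids the other vertices. Two such curves may share finitely many interior points, at which they must cross, and no three share an interior point. The \textit{crossing number} $\crs(G)$ is the least number of crossings in a drawing of $G$; see~\cite{schaefer} for a survey.

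Computing $\crs(G)$ is NP-hard~\cite{GJ}, and so is approximating it within some constant factor~\cite{cabello}. For graphs of low degree, Chuzhoy and Tan~\cite{CT} obtained a subpolynomial approximation ratio. Much more is possible for dense graphs. By the crossing lemma~\cite{ACNS,leighton}, a graph with $n$ vertices and $m\geq4n$ edges has $\crs(G)\geq m^3/(64n^2)$, so an additive error of $o(n^4)$ is negligible when $m=\Omega(n^2)$. Fox, Pach and Suk~\cite{FPS} attained such an error for straight-line drawings. For unrestricted drawings, the best result we know of is the following.

\begin{theorem}[Solé-Pi~\cite{SP}]\label{thm:SP}
For some absolute $\delta>0$, one can estimate $\crs(G)$ within $O(n^4/(\log\log n)^\delta)$ deterministically in time $n^{2+o(1)}$. A drawing whose number of crossings exceeds $\crs(G)$ by at most this amount can be found in randomized polynomial time.
\end{theorem}

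Solé-Pi asked whether a drawing with $\crs(G)+o(n^4)$ crossings can be found deterministically in polynomial time. Our main theorem answers this question and improves the error term.

\begin{theorem}\label{thm:main}
There are a constant $C$ and a deterministic algorithm that, given $\varepsilon\in(0,1/2)$ and a graph $G$ on $n\geq\varepsilon^{-C}$ vertices, estimates $\crs(G)$ within $\varepsilon n^4$ and finds a drawing of $G$ with at most $\crs(G)+\varepsilon n^4$ crossings, in time
\[2^{O(\varepsilon^{-2}\log^{12}(1/\varepsilon))}\,n^2.\]
In particular, time $n^{2+o(1)}$ suffices for an error of $O\big(n^4(\log\log n)^7/\sqrt{\log n}\big)$.
\end{theorem}

A drawing can have $\Theta(n^4)$ crossings, so the algorithm returns it in compressed form. The output is a drawing of a multigraph $H$ of size $\varepsilon^{-O(1)}$, together with a map that tells each vertex of $G$ which vertex of $H$ to lie near and each edge which edge of $H$ to follow. The full drawing can be written out from this in polynomial time. By the crossing lemma, we obtain a $(1+o(1))$-approximation for graphs with at least $n^2/(\log n)^b$ edges, for every fixed $b<1/6$.

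Our second result concerns the exponent $1/2$. The known hardness results say nothing about errors close to $n^4$, and we are not aware of an earlier one for dense graphs.

\begin{theorem}\label{thm:hard}
There are a constant $C$ and a randomized reduction with the following property. Given a 3SAT formula with $s$ clauses and an integer $n_0\geq s^3$, it runs in time polynomial in $n_0$ and outputs a number $\gamma\geq1/(\sqrt s\log^Cs)$ and two graphs $G,G'$ of the same order $n\in[n_0,2n_0]$. With probability $1-o(1)$ as $s\to\infty$, the difference $\crs(G)-\crs(G')$ is at most $\gamma n^4$ if the formula is satisfiable, and at least $2\gamma n^4$ if it is not.
\end{theorem}

Taking $n_0=s^{O(1)}$ or $\log n_0=s^{1/(2b)}\log^{O(1)}s$ gives the following.

\begin{corollary}\label{cor:hard}
Fix $\delta,a,b>0$.
\begin{enumerate}[label=(\roman*)]
\item Approximating $\crs(G)$ within $n^{4-\delta}$ is NP-hard under randomized reductions.
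\item If error $O(n^4/(\log n)^b)$ can be attained in polynomial time, then 3SAT can be solved in randomized time $2^{s^{1/(2b)+o(1)}}$.
\item If error $\varepsilon n^4$ can be attained in time $2^{O(\varepsilon^{-a})}n^{O(1)}$, then 3SAT can be solved in randomized time $2^{s^{a/2+o(1)}}$.
\end{enumerate}
\end{corollary}

Thus the exponents $2$ and $1/2$ in Theorem~\ref{thm:main} are optimal if 3SAT needs randomized time $2^{s^{1-o(1)}}$. If it needs time $2^{s^{\Omega(1)}}$, the best error attainable in polynomial time is still $n^4/(\log n)^{\Theta(1)}$. These hypotheses are formally weaker than the randomized exponential time hypothesis. A refutation of that hypothesis has recently been announced~\cite{ETH}. We have not examined it or the running time it attains, and we make no claim about the truth of the weaker hypotheses. Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard} are unconditional.

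The proof of Theorem~\ref{thm:SP} depends on the estimate $|\crs(G)-\crs(G')|=O(d^{1/4}n^4)$ for graphs at cut distance $d\geq n^{-4}$. We sharpen this too.

\begin{theorem}\label{thm:cut}
Let $G,G'$ be weighted graphs on the same $n$ vertices, without loops or parallel edges and with weights at most $1$. If $d=d_\square(G,G')>0$, then $|\crs(G)-\crs(G')|=O(d\log(2/d)\,n^4)$.
\end{theorem}

Scaling the weights of $K_n$ shows that this is optimal apart from the logarithm.

Two ideas come from~\cite{SP}: a large ball in an optimal drawing contains many crossings or many ends of edges, and one graph can be drawn by copying the edges of another and changing their ends. We apply them at all scales simultaneously (Theorem~\ref{thm:compare}). This lets us reduce $G$ to a multigraph with about $\varepsilon^{-2}$ vertices, without passing through a regular partition. We draw that multigraph using a hierarchy of discs with portals, in the spirit of Arora~\cite{arora}. Both stages use the method of Arora, Karger and Karpinski~\cite{AKK} of guessing enough information to make the problem convex.

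\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:compare} proves the comparison theorem and Theorem~\ref{thm:cut}. The algorithm is given in Section~\ref{sec:alg} and the hardness reduction in Section~\ref{sec:hard}; these two sections are independent. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Implied constants are absolute unless we say otherwise. Running times count operations on words of $O(\log n)$ bits.

\subsection{Drawings of weighted graphs}

A \textit{weighted graph} has positive edge weights $w(e)$ and may have parallel edges and loops. Loops are never drawn, and missing edges are regarded as having weight $0$. A \textit{multigraph} is a weighted graph with unit weights. We write $m(G)$ for the total weight, and $\deg(B)$ for the sum of the weighted degrees of the vertices in a set $B$.

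A crossing of $e$ and $e'$ has weight $w(e)w(e')$. The total weight of the crossings in a drawing $\cD$ is $\crs(G,\cD)$, and its minimum is $\crs(G)$. It is standard that \textit{optimal} drawings, which attain the minimum, exist, and that no two edges cross twice in them. Hence $\crs(G)\leq m(G)^2/2$.

We tolerate self-crossing edges in constructions, since shortcutting them adds no crossings. Merging parallel edges and adding their weights does not change $\crs(G)$. In one direction, draw the parallel edges side by side. In the other, keep one of their curves, chosen with probability proportional to its weight.

Fix a drawing. The \textit{length} of a curve in general position is the total weight of the edges it crosses, counted with multiplicity. This defines a \textit{distance} between faces, which is the distance in the weighted dual graph.

\begin{lemma}\label{lem:geo}
In an optimal drawing of $G$, a shortest curve between two faces crosses each edge at most once. Consequently all distances are at most $m(G)$, and if $G^+$ is obtained from $G$ by adding weight $t$ in total, then $\crs(G^+)\leq\crs(G)+t\,m(G^+)$.
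\end{lemma}

\begin{proof}
Suppose that the curve crosses $e$ at $p$ and $q$. Between $p$ and $q$, the edge $e$ crosses no greater weight of other edges than the curve does, as otherwise we could improve the drawing by redrawing $e$. So we can shorten the curve by running it alongside $e$ from $p$ to $q$, crossing $e$ at most once. For the last assertion, insert the new edges one at a time along shortest curves, passing to an optimal drawing before each insertion.
\end{proof}

For a partition $\cP$ of the vertices, let $G/\cP$ be obtained by identifying each class to one vertex, keeping all the edges.

\begin{lemma}\label{lem:split}
If $\cQ$ refines $\cP$, any drawing of $G/\cP$ can be turned into a drawing of $G/\cQ$ at an extra cost of at most $\sum_{B\in\cP}\deg(B)^2$.
\end{lemma}

\begin{proof}
Place the classes of $\cQ$ contained in $B$ in a small disc around the vertex $B$, and complete the edges inside that disc by straight segments.
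\end{proof}

\subsection{Cut distance and partitions}

If $G,G'$ have vertex set $V$ of size $n$ and weighted adjacency matrices $A,A'$, their \textit{cut distance} is $d_\square(G,G')=n^{-2}\max_{S,T\subseteq V}|\mathbf 1_S^\top(A-A')\mathbf 1_T|$. For classes $B,B'$ of a partition $\cP$, let $w(B,B')$ and $w'(B,B')$ be the total weights of the edges joining them in $G$ and $G'$. Put
\[\|G-G'\|_\cP=\sum_{\{B,B'\}}|w(B,B')-w'(B,B')|,\]
where $B=B'$ is allowed. This seminorm can only increase when $\cP$ is refined. For loopless graphs,
\begin{equation}\label{eq:khin}
\|G-G'\|_\cP=O\big(\sqrt{|\cP|}\;d_\square(G,G')\,n^2\big).
\end{equation}
Indeed, let $M_{BB'}=\mathbf 1_B^\top(A-A')\mathbf 1_{B'}$ and let $\epsilon_{B'}$ be random signs. By the Cauchy--Schwarz and Khintchine inequalities, $\sum|M_{BB'}|\leq\sqrt{2|\cP|}\,\E\sum_B|\sum_{B'}\epsilon_{B'}M_{BB'}|$, and the expectation is at most $4d_\square(G,G')n^2$.

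\subsection{Tools}

For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ is the Frobenius norm. The first tool is an algorithmic form of the Frieze--Kannan decomposition.

\begin{theorem}[Fox, Lovász and Zhao~{\cite[Theorem 2.1]{FLZ}}]\label{thm:FLZ}
Given $\eta>0$ and $A\in[-1,1]^{n\times n}$, one can find, deterministically in time $\eta^{-O(1)}n^2$, a sum $A'$ of $O(\eta^{-16})$ matrices of the form $\pm(\eta^8/300)\mathbf 1_S\mathbf 1_T^\top$ such that $\|A-A'\|\leq\eta n$.
\end{theorem}

\begin{theorem}[Beck and Fiala~\cite{BF}]\label{thm:BF}
Suppose that each element of a finite set has a real value and lies in at most $t$ members of a set system. Then the values can be rounded up or down to integers so that the sum over each member changes by at most $t$.
\end{theorem}

If $n$ is a square, there is an explicit $8$-regular multigraph on $n$ vertices whose nontrivial eigenvalues are at most $5\sqrt2$ in absolute value~\cite{GG}. Covariances along a stationary random walk $v_1,\dots,v_k$ on it decay geometrically. So every function $f$ from its vertices to a Euclidean space satisfies
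\begin{equation}\label{eq:walk}
\E\Big\|\frac1k\sum_{t=1}^kf(v_t)-\avg_vf(v)\Big\|^2=O\Big(\frac1k\max_v\|f(v)\|^2\Big).
\end{equation}

A \textit{Label Cover} instance is a bipartite graph with an alphabet $\Sigma$ and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e=(a,b)$. A labeling $\ell$ satisfies $e$ if $\pi_e(\ell(a))=\ell(b)$. The \textit{value} of the instance is the largest fraction of edges satisfied by one labeling.

\begin{theorem}[Bafna, Minzer and Vyas~\cite{BMV}]\label{thm:BMV}
For every $\zeta>0$, a 3SAT formula with $s$ clauses can be transformed in polynomial time into a Label Cover instance of size $s\log^{O_\zeta(1)}s$ with $|\Sigma|=O_\zeta(1)$. Its value is $1$ if the formula is satisfiable, and at most $\zeta$ otherwise.
\end{theorem}

We also use standard facts on Gaussian maxima, concentration and nets; see~\cite{vershynin}.

\section{Comparing crossing numbers}\label{sec:compare}

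\subsection{Balls in optimal drawings}

\begin{lemma}\label{lem:ball}
Let $\cF$ be a proper subset of the faces of an optimal drawing. Let $x$ be the total weight of the crossings incident with a face of $\cF$, and let $v$ be the total weight of the edges whose first or last segment borders a face of $\cF$. Then each face of $\cF$ is within distance $2v+\sqrt{8x}$ of a face outside $\cF$.
\end{lemma}

\begin{proof}
Take a shortest curve from the given face to a face outside $\cF$, and let $r$ be its length. Consider the edges that it meets before it has accumulated length $r/2$. They are distinct by Lemma~\ref{lem:geo}, and their total weight is at least $r/2$.

Let $e$ be one of them that is not counted by $v$. Follow the curve up to $e$, and then walk alongside $e$ towards one of its ends. We must leave $\cF$, and by then we have crossed weight at least $r/2$ while walking along $e$. Each of these crossings on $e$ is incident with a face of $\cF$. Summing over $e$ gives $(r/2-v)\,r/2\leq2x$, and the bound follows.
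\end{proof}

\begin{corollary}\label{cor:pack}
In an optimal drawing with $m(G)\leq n^2/2$, any set of faces at pairwise distance at least $2^{-j}n^2$, where $j\geq0$, has at most $144\cdot4^j$ members.
\end{corollary}

\begin{proof}
Suppose that there are $t\geq2$ faces, and apply Lemma~\ref{lem:ball} to the disjoint open balls of radius $2^{-j-1}n^2$ around them. Each edge and each crossing is counted for at most four balls. By Cauchy--Schwarz,
\[t\,2^{-j-1}n^2\leq8m(G)+\sqrt{32\,t\crs(G)}\leq6\sqrt t\,n^2.\qedhere\]
\end{proof}

\subsection{Moving the ends of edges}

The essential feature of the next theorem is that its partitions depend only on $G$, and serve for every $G'$.

\begin{theorem}\label{thm:compare}
Let $G$ be a weighted graph on a set $V$ of $n\geq2$ vertices, without loops or parallel edges and with weights at most $1$. There are a pseudometric $\rho\leq n^2/2$ on $V$ and successively finer partitions $\{V\}=\cP_0,\cP_1,\dots$ with the following properties.
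\begin{enumerate}[label=(\Roman*)]
\item $|\cP_j|=O(4^j)$, and each class of $\cP_j$ has at most $\lceil4^{-j}n\rceil$ vertices and $\rho$-diameter at most $5\cdot2^{-j}n^2$. Also, $\sum_{uv}w(uv)\rho(u,v)\geq2\crs(G)$.
\item Every weighted graph $G'$ on $V$ with $m(G')\leq n^2$ satisfies
\[\crs(G')\leq\crs(G)+O(n^2)\sum_{j\geq0}2^{-j}\|G'-G\|_{\cP_j}.\]
\item Suppose that $G$ and $G'$ are complete graphs with weights in $[1/4,3/4]$, and that $2^i\leq n$. Fix a representative of each class of $\cP_i$, and let $\rho_i(u,v)$ be the $\rho$-distance between the representatives of $u$ and $v$. Then
\[\crs(G')\leq\crs(G)+\sum_{uv}(w'-w)(uv)\,\rho_i(u,v)+\|G'-G\|_{\cP_i}^2+O(n^2)\sum_{j\geq i}2^{-j}\|G'-G\|_{\cP_j}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an optimal drawing $\cD$ of $G$ and a face $f_v$ incident with each vertex $v$. Let $\rho(u,v)$ be the distance between $f_u$ and $f_v$, and let $x_{uv}$ be the total weight of the edges crossing the edge $uv$. Optimality gives $x_{uv}\leq\rho(u,v)$, which proves the last assertion of (I). Walking around $u$, along the edge and around $v$ gives $\rho(u,v)\leq x_{uv}+2n$.

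We build a tree in the dual graph. Put $r_j=2^{-j}n^2$, and let $N_j$ be a maximal set of faces of the form $f_v$ at pairwise distance at least $r_j$. The set $N_0$ is a single face, which we take as the tree $T_0$. To obtain $T_{j+1}$, take a shortest-path forest rooted at $T_j$ and add to $T_j$ its paths from the faces of $N_{j+1}$. These paths have length less than $r_j$, since $T_j$ contains $N_j$. The process stabilizes at a tree $T$ containing every $f_v$. By Corollary~\ref{cor:pack}, $T_j$ has total length $O(2^jn^2)$. Every node of $T$ is within distance $2r_j$ of $T_j$ along $T$.

Attach each vertex $v$ to $f_v$ as a leaf, by an edge of length $0$, and draw the tree in the plane. Thicken it to a closed disc $\Omega$ with $V$ on its boundary. Apart from the vertices, $\cD$ meets $\Omega$ in disjoint arcs, one across each edge of $T$. Traversing $\partial\Omega$ gives a linear order on $V$ and a tour of $T$.

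For $j\geq1$, let $t_j(v)$ be the distance that the tour has travelled along edges of $T_j$ when it reaches $v$. Grouping the vertices by $\lfloor t_j(v)/r_j\rfloor$ gives $O(4^j)$ intervals, each of diameter at most $5r_j$ along $T$. Add at most $4^j$ cuts so that no interval has more than $\lceil4^{-j}n\rceil$ vertices, and add all the cuts used for $\cP_{j-1}$. The result is $\cP_j$. This proves (I).

\begin{claim}\label{cl:move}
Let $G^*$ be obtained by changing the weights of $G$ to $w^*\leq3w$, and let $G'$ be a weighted graph on $V$ with $m(G')=m(G^*)$. Then
\[\crs(G')\leq\crs(G^*,\cD)+O(n^2)\sum_{j\geq0}2^{-j}\|G'-G^*\|_{\cP_j}.\]
\end{claim}

\begin{proof}
We match the weight of $G^*$ to that of $G'$ from fine scales to coarse ones, as in~\cite{AKT}. Start at a level $j$ for which $\cP_j$ consists of singletons, and decrease $j$ to $0$. At level $j$, for each pair of classes of $\cP_j$, match as much as possible of the still unmatched weight of $G^*$ and $G'$ between those classes. After level $j$, the unmatched weight of the two graphs totals $\|G'-G^*\|_{\cP_j}$. So everything is eventually matched, and the weight matched at level $j$ is at most $\|G'-G^*\|_{\cP_{j+1}}$.

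Split the edges of $G^*$ into parallel strands according to this matching, and delete the strands matched to loops. Each end of a strand of level $j$ must now be moved from some $u$ to some $u'$ in the same class $B\in\cP_j$. If $u\neq u'$, then $|B|\geq2$, so $4^j<n$ and $|B|\leq2\cdot4^{-j}n$. In this case divert the strand, close to $u$ and outside $\Omega$, to a point of $\partial\Omega$ next to $u$. Continue it from there along a chord of $\Omega$ to $u'$. To draw the chords, identify $\Omega$ with a round disc in which the arcs of $\cD$ are straight, and use straight segments.

We bound the new crossings per unit weight of the strand. The diversion crosses only strands at $u$, each at most once, and these have total weight at most $3n\leq3r_j$. The chord crosses the original strands only along the path of $T$ from $u$ to $u'$, which costs at most $15r_j$. Finally, charge a crossing of two chords to the one of smaller level, breaking ties arbitrarily. If a chord of level at least $j$ crosses ours, then its class meets the interval $B$ and so lies inside $B$. Such chords start in $B$, so their total weight is at most $3n|B|\leq6r_j$.

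The cost is therefore $O(r_j)$ per unit of weight matched at level $j$. Merging parallel strands gives a drawing of $G'$.
\end{proof}

For (II), scale down whichever of $G$ and $G'$ is heavier until their total weights agree. This changes each seminorm by at most $\|G'-G\|_{\cP_0}$. Apply the claim. If $G'$ was scaled, restore its weight by Lemma~\ref{lem:geo}, at a cost of at most $n^2\|G'-G\|_{\cP_0}$.

For (III), define $w^*$ by multiplying the weights between each two classes $B,B'\in\cP_i$ by $w'(B,B')/w(B,B')\leq3$. Then $\sum_{uv}|w^*-w|(uv)=\|G'-G\|_{\cP_i}$. Hence $\|G'-G^*\|_{\cP_j}$ vanishes for $j\leq i$ and is at most $2\|G'-G\|_{\cP_j}$ for $j>i$. Since no two edges cross twice,
\[\crs(G^*,\cD)\leq\crs(G)+\sum_{uv}(w^*-w)(uv)\,x_{uv}+\|G'-G\|_{\cP_i}^2.\]
Now $x_{uv}=\rho_i(u,v)+O(r_i)$. Also $\sum(w^*-w)\rho_i=\sum(w'-w)\rho_i$, because $\rho_i$ is constant on each pair of classes. The claim finishes the proof.
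\end{proof}

\subsection{Cut distance and crossing numbers}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
By (I) and~\eqref{eq:khin}, $\|G'-G\|_{\cP_j}=O(n^2\min\{2^jd,1\})$. So (II) gives
\[\crs(G')-\crs(G)\leq O(n^4)\sum_{j\geq0}\min\{d,2^{-j}\}=O(d\log(2/d)\,n^4).\]
The same holds with $G$ and $G'$ exchanged.
\end{proof}

\section{Drawing a graph with few crossings}\label{sec:alg}

Most of this section is devoted to the following result.

\begin{theorem}\label{thm:small}
Let $H$ be a loopless multigraph with $k\geq2$ vertices and degrees at most $\Delta$, where $\Delta\geq k^3$. A drawing of $H$ with at most $\crs(H)+O(k^{3/2}\Delta^2\log^5k)$ crossings can be found deterministically in time $2^{O(k\log^2k)}\Delta^{O(1)}$.
\end{theorem}

In its proof we write $M=k\Delta$ and $\tau=\lceil M/\sqrt k\rceil$. The permitted error is then $O(M\tau\log^5k)$.

\subsection{Subdividing drawings into discs}

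A \textit{frame} is constructed from a closed disc $D_0$ by repeatedly cutting a disc along a simple arc into two discs, its \textit{children}. The resulting binary tree must have depth $O(\log k)$ and $k$ leaves, labeled by the vertices of $H$. The arcs and $\partial D_0$ are divided into a total of $O(k)$ segments, called \textit{portals}, and every arc ends at division points. The constants here are those supplied by the next lemma. A frame is specified by its labeled tree, the number of portals on $\partial D_0$ and on each arc, and the ends of each arc. So the frames can be listed in time $2^{O(k\log k)}$.

\begin{lemma}\label{lem:frame}
For every optimal drawing of $H$ there is a frame such that the drawing lies inside $D_0$, each vertex lies in its own leaf, each edge crosses each arc at most four times, and each portal is crossed at most $\tau$ times.
\end{lemma}

\begin{proof}
Start with a disc containing the drawing in its interior. Suppose that a disc $D$ contains $k_D\geq2$ vertices and $x_D$ crossings. By Lemma~\ref{lem:ball}, applied to the faces lying in the interior of $D$, every face meeting $D$ is within distance $2k_D\Delta+\sqrt{8x_D}$ of $\partial D$. We cut $D$ by the fundamental cycle argument of Lipton and Tarjan~\cite{LT}.

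Let $\Gamma$ be the plane graph formed by $\partial D$ and the part of the drawing in $D$, made connected by auxiliary edges. Crossing $\partial D$ or an auxiliary edge costs nothing. Take a shortest-path tree of the dual of $\Gamma$, rooted at the outer face. The edges of $\Gamma$ that it does not cross form a spanning tree $S$. Choose a node $z$ such that each component of $S-z$ contains at most $k_D/2$ vertices of $H$. Order these components around $z$, starting from the outer face if $z\in\partial D$. Some run of consecutive components contains between $k_D/4$ and $k_D/2$ vertices of $H$.

Draw a short curve around $z$ that crosses the edges of $S$ leading to this run, and no other edge of $S$. Continue its ends to the outer face along the shortest-path tree, drawing shared portions side by side. The part of this curve in $D$ is an arc $\sigma_D$ that separates the run from the rest of $S$. Each child therefore contains between $k_D/4$ and $3k_D/4$ vertices. The short curve crosses each edge of $H$ at most twice, and has length at most $\Delta$. The two continuations are shortest curves, so each crosses an edge at most once. Hence $\sigma_D$ crosses each edge at most four times and has length $O(k_D\Delta+\sqrt{x_D})$.

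Continue until every disc contains one vertex. The discs with $(3/4)^{j+1}k<k_D\leq(3/4)^jk$ have disjoint interiors, and there are at most $(4/3)^{j+1}$ of them. Since $\crs(H)\leq M^2$, their arcs have total length $O((4/3)^{j/2}M)$ by Cauchy--Schwarz. Summing over $j\leq\log_{4/3}k$ gives a total length of $O(\sqrt kM)=O(k\tau)$. So $O(k)$ portals suffice.
\end{proof}

\subsection{Routing the edges}

Fix a frame. A \textit{route} is a walk from one leaf to another, recorded by the portals it crosses, that stays in $D_0$ and crosses each arc at most four times. There are $2^{O(k\log k)}$ routes. A \textit{routing} $f$ gives a nonnegative value to each route, so that the values of the routes between two leaves add up to the multiplicity of the corresponding edge of $H$. The \textit{load} of a portal is the number of passages through it, weighted by $f$.

The maximal pieces of a route inside a disc $D$ are of two kinds. A \textit{tail} contains an end of the route, and a \textit{chord} does not. The \textit{type} of a chord is the unordered pair of portals of $\partial D$ at its ends, which may coincide. For $D\neq D_0$, a chord of $D$ is \textit{new} if it is part of a tail of the parent of $D$, and \textit{old} otherwise. Let $a_D(c)$ and $b_D(c)$ be the $f$-weighted numbers of new and old chords of type $c$. A disc $D$ has at most $k_D\Delta$ tails, and $\sigma_D$ cuts each into at most five pieces. Therefore
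\begin{equation}\label{eq:new}
\sum_{D}\sum_ca_D(c)=O(M\log k).
\end{equation}
Let $\chi(c,c')=1$ if the types $c,c'$ share a portal or alternate around $\partial D$, and let $\chi(c,c')=0$ otherwise. Define
\[g_D(c)=\sum_{c'}\chi(c,c')\big(b_D(c')+\tfrac12a_D(c')\big),\qquad\Phi(f)=\sum_{D\neq D_0}\sum_ca_D(c)\,g_D(c).\]
The quantity $\Phi$ does not count pairs of old chords. This is why coarse portals are enough: the uncertainty of $\tau$ in a position is paid only for the few chords counted in~\eqref{eq:new}.

\begin{lemma}\label{lem:lower}
Some frame has a routing $f^*$ with loads at most $\tau$ and $\Phi(f^*)\leq\crs(H)+O(M\tau\log k)$.
\end{lemma}

\begin{proof}
Take the frame of Lemma~\ref{lem:frame} and the routes of the optimal drawing. Each new chord shares a portal with at most $2\tau$ chords. By~\eqref{eq:new}, such pairs contribute $O(M\tau\log k)$. Any other pair counted by $\Phi$ alternates around its disc $D$, and so crosses inside $D$. No crossing is used twice. Indeed, among the nested discs containing it, $D$ must be the largest in which both pieces through the crossing are chords.
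\end{proof}

\begin{lemma}\label{lem:upper}
From an integral routing $f$ with loads $O(\tau)$, one can construct in polynomial time a drawing of $H$ with at most $\Phi(f)+O(M\tau)$ crossings.
\end{lemma}

\begin{proof}
Choose a distinct point on the appropriate portal for every passage. We draw the discs from the leaves upwards, maintaining that any two chords of the current disc cross at most once, and hence only if $\chi=1$. Let $Y(D)$ be the number of crossings in $D$ that involve a tail of $D$.

Treat a leaf as a round disc, place its vertex at a generic point, and draw all pieces straight. Its tails do not cross each other, so $Y(D)$ is at most $\Delta$ times its number of chords. The leaves have $O(k\tau)$ chords in all, and so contribute $O(M\tau)$.

Now let $D$ have children $D_1,D_2$, and glue their drawings. A crossing that involves a tail of $D$ either involves a tail of some $D_i$, or is between two chords of $D_i$, at least one of them new. Hence
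\[Y(D)\leq\sum_{i=1,2}\Big(Y(D_i)+\sum_ca_{D_i}(c)\,g_{D_i}(c)\Big).\]
While a chord of $D$ crosses itself, shortcut it. While two chords of $D$ cross twice, exchange their portions between two crossing points. Each operation reduces the number of crossings, preserves the ends of the chords, and does not increase $Y(D)$. This restores the invariant. In $D_0$ every piece is a tail, so $Y(D_0)$ counts all the crossings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We try all frames, and for each we guess upper bounds for the functions $g_D$. Consider the frame and routing $f^*$ of Lemma~\ref{lem:lower}, with functions $a_D^*,b_D^*,g_D^*$.

Number the $p=p_D$ portals of $\partial D$ in order, and regard types as points of $[p]^2$. Each point lies in $O(\log^2p)$ products of dyadic intervals. Use Theorem~\ref{thm:BF}, with these products as the set system, to round $(b_D^*+a_D^*/2)/\tau$ to a nonnegative integer vector $z_D$. Its entries sum to $O(p)$, so there are $p^{O(p)}$ possibilities for it. For each $c$, the set of $c'$ with $\chi(c,c')=1$ is a disjoint union of $O(1)$ products of intervals, and thus of $O(\log^2p)$ dyadic products. For a suitable constant $C$, the function
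\[h_D(c)=\tau\sum_{c'}\chi(c,c')z_D(c')+\lceil C\tau\log^4k\rceil\]
therefore satisfies $g_D^*\leq h_D\leq g_D^*+O(\tau\log^4k)$. A portal borders $O(\log k)$ discs, so $\sum_Dp_D=O(k\log k)$. We can thus try all choices of the vectors $z_D$ in time $2^{O(k\log^2k)}$.

For each choice, solve the following linear program: minimize $\sum_D\sum_ca_D(c)h_D(c)$ over routings $f$ with loads at most $\tau$ and $g_D\leq h_D$ for all $D$. For any feasible $f$, the objective is at least $\Phi(f)$. For the correct choice, $f^*$ is feasible. By~\eqref{eq:new} and Lemma~\ref{lem:lower}, the optimal solution $f$ then has $\Phi(f)\leq\crs(H)+O(M\tau\log^5k)$.

The program has $O(k^2+\sum p_D^2)=O(k^2\log k)$ constraints besides nonnegativity, so a basic optimal solution uses only that many routes. Round their values up or down to get an integral routing. The loads grow by $O(k^2\log k)=O(\tau)$. A route has $O(\log k)$ chords in each disc, so the coefficients of the quadratic form $\Phi$ are $O(k\log^2k)$. Hence $\Phi$ changes by $O(Mk^3\log^3k)$, which is $O(M\tau)$ because $\tau\geq k^{7/2}$. Apply Lemma~\ref{lem:upper}, and return the best drawing found.
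\end{proof}

\subsection{The algorithm}

Let $k=4^h$ be a sufficiently large constant multiple of $\varepsilon^{-2}\log^{10}(1/\varepsilon)$, rounded up to a power of $4$. To prove Theorem~\ref{thm:main}, it suffices to attain error $O(n^4k^{-1/2}\log^5k)$ in time $2^{O(k\log^2k)}n^2$, assuming that $n$ exceeds a large fixed power of $k$. By adding isolated vertices, we may assume that $n$ is a square. Let $A$ be the adjacency matrix of $G$.

\begin{enumerate}
\item Use Theorem~\ref{thm:FLZ} to find $A'$ with $\|A-A'\|\leq k^{-5}n$. Put $\lambda=\lceil n^2/k^5\rceil$.

\item Carry out steps 3 and 4 for every choice of:
\begin{itemize}
\item an integer $l=O(k)$ and successively finer partitions $\cI_0,\dots,\cI_h$ of $[l]$ into intervals;
\item a walk $v_1,\dots,v_k$ on the expander of~\eqref{eq:walk}, with vertex set $V(G)$;
\item labels $\ell_1,\dots,\ell_k\in[l]$.
\end{itemize}

\item For $\phi:V(G)\to[l]$, let $\phi_I$ be the indicator vector of $\phi^{-1}(I)$. Let $U(\phi)$ be the matrix with a column $\phi_I$ for each pair $(j,I)$ with $I\in\cI_j$. Let $Y$ be the matrix whose corresponding column is $\frac nk\sum_{t:\ell_t\in I}A\mathbf 1_{\{v_t\}}$. Find $\phi$ that minimizes $\|A'U(\phi)-Y\|_F^2$ up to an additive $O(hn^3/k)$.

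\item Refine the fibers of $\phi$ into a partition $\cQ$ with $O(k)$ classes of size at most $\lceil n/k\rceil$. Form a multigraph $H$ on $\cQ$ with $1+\lceil\mathbf 1_B^\top A'\mathbf 1_{B'}/\lambda\rceil$ edges between distinct classes $B$ and $B'$. Draw $H$ by Theorem~\ref{thm:small}.

\item Keep the drawing with the least number $x$ of crossings, and report the estimate $\lambda^2x$. Draw $G/\cQ$ by running at most $\lambda$ of its edges along each edge of $H$, and expand the vertices as in Lemma~\ref{lem:split}.
\end{enumerate}

\begin{proof}[Proof of correctness]
In step 4, $\lambda$ times the multiplicity of $BB'$ lies between $w(B,B')$ and $w(B,B')+3\lambda$. So step 5 is possible, and it gives a drawing of $G$ with at most $\lambda^2x+O(n^4/k)$ crossings. Also, $H$ has degrees $O(k^4)$, and $\lambda^2\crs(H)\leq\crs(G/\cQ)+O(n^4/k^3)$ by Lemma~\ref{lem:geo}. By Theorem~\ref{thm:small}, for every $\cQ$ that we try,
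\[\lambda^2x\leq\crs(G/\cQ)+O(n^4k^{-1/2}\log^5k).\]
It remains to show that some choice in step 2 gives $\crs(G/\cQ)\leq\crs(G)+O(hn^4/\sqrt k)$.

Apply Theorem~\ref{thm:compare} to $G$. Number the classes of $\cP_h$ so that each $\cP_j$ with $j\leq h$ corresponds to a partition $\cI_j$ into intervals. Let $\phi^*$ send each vertex to the number of its class, and consider the labels $\ell_t=\phi^*(v_t)$. Then $Y$ is the average along the walk of a matrix-valued function with mean $AU(\phi^*)$ and squared Frobenius norm at most $(h+1)n^3$. By~\eqref{eq:walk}, some walk has $\|Y-AU(\phi^*)\|_F^2=O(hn^3/k)$. Every $\phi$ satisfies $\|(A-A')U(\phi)\|_F^2\leq(h+1)n^3/k^{10}$. By the triangle inequality, the map $\phi$ found in step 3 has
\begin{equation}\label{eq:close}
\sum_{j\leq h}E_j=O(hn^3/k),\qquad\text{where }E_j=\sum_{I\in\cI_j}\|A(\phi_I-\phi_I^*)\|_2^2.
\end{equation}

The map $\phi$ need not resemble $\phi^*$, but the two quotients are close. Let $G'$ be the quotient of $G$ by the fibers of $\phi$, loops included. Regard it as a graph on $V(G)$ by placing the fiber $\phi^{-1}(i)$ at a vertex of the $i$th class of $\cP_h$. Since $A$ is symmetric, for $j\leq h$ we have
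\begin{align*}
\|G'-G\|_{\cP_j}&\leq\sum_{I,J\in\cI_j}\Big(|\phi_I^\top A(\phi_J-\phi^*_J)|+|(\phi_I-\phi_I^*)^\top A\phi_J^*|\Big)\\
&\leq2\sum_{I\in\cI_j}\|A(\phi_I-\phi^*_I)\|_1=O\big(2^j\sqrt{nE_j}\big).
\end{align*}
For $j>h$ the seminorm is at most $n^2$. Property (II), \eqref{eq:close} and Cauchy--Schwarz give $\crs(G')\leq\crs(G)+O(hn^4/\sqrt k)$. Finally,
\[\sum_{i\leq l}\deg(\phi^{-1}(i))^2\leq2\sum_{B\in\cP_h}\deg(B)^2+2nE_h=O(hn^4/k),\]
so Lemma~\ref{lem:split} gives the required bound on $\crs(G/\cQ)$.
\end{proof}

\begin{proof}[Running time]
There are $2^{O(k\log k)}n$ choices in step 2. Multiplying a vector by $A'$ takes time $k^{O(1)}n$, so step 4 takes time $k^{O(1)}n+2^{O(k\log^2k)}$.

For step 3, allow each vertex a probability distribution on $[l]$. This gives a least squares problem over a product of $n$ simplices, whose image under $A'U$ has squared diameter $R^2=O(hn^3)$. The Frank--Wolfe method has error $O(R^2/t)$ after $t$ iterations~\cite{jaggi}, so $k$ iterations suffice. Each takes time $k^{O(1)}n$, because its linear subproblem splits over the vertices.

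Now round the vertices one at a time, always choosing the best label. Comparing with a random label shows that the objective grows by at most $(h+1)\|A'\|_F^2\leq k^{O(1)}n^2\leq n^3/k$ in total. The objective is a quadratic function of the $k^{O(1)}$ numbers $\mathbf 1_T^\top\phi_I$, where $T$ ranges over the sets defining $A'$. Its coefficients can be computed in time $k^{O(1)}n$, after which each vertex takes time $k^{O(1)}$. The total time is $2^{O(k\log^2k)}n^2$.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

The usual rigid gadgets are hard to use here, because the crossings within a dense gadget are already of order $n^4$. Instead we compare two small random perturbations of a complete graph. Property (III) lets us do this while knowing almost nothing about their optimal drawings.

\subsection{A subspace problem}

The following lemma is a variant of the reductions in~\cite{GRSW,BRS}.

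\begin{lemma}\label{lem:subspace}
For every $\sigma\in(0,1)$ there is $c>0$ such that the following holds for every fixed positive integer $T$. From a 3SAT formula with $s$ clauses one can compute in polynomial time an orthogonal projection $P$ of $\R^N$, where $s\leq N\leq s\log^{O_\sigma(1)}s$ for large $s$. It is block diagonal with $T$ blocks of equal size, and:
\begin{enumerate}[label=(\alph*)]
\item if the formula is satisfiable, $P$ fixes a vector in $\{\pm1\}^N$;
\item otherwise, every $y$ with $\|y\|_\infty\leq N^{-1/2}$ and $\|y\|_2\geq\sigma$ has $\|y-Py\|_2\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:BMV} with $\zeta=\sigma^2/25$. Take disjoint copies of the instance, their number being a multiple of $T$, so that the edge set $E$ has at least $s$ elements. This does not change the value.

Consider all assignments of vectors $\alpha_a\in\R^\Sigma$ to the vertices such that $\alpha_b(j)=\sum_{i\in\pi_e^{-1}(j)}\alpha_a(i)$ for every edge $e=(a,b)$ and every $j$. The \textit{table} of $\alpha$ is the list of numbers $\langle\alpha,\omega\rangle$ for $\omega\in\{\pm1\}^\Sigma$. Its mean square is $\|\alpha\|_2^2$ and its maximum is $\|\alpha\|_1$. For each edge $(a,b)$, write down the table of $\alpha_a$ once and the table of $\alpha_b$ exactly $t=\lceil4/\sigma^2\rceil$ times. The resulting lists form a subspace of $\R^N$, where $N=(t+1)2^{|\Sigma|}|E|$. Let $P$ project onto it. For (a), let each $\alpha_a$ be the indicator of the label of $a$ in a satisfying labeling.

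For (b), rescale, and suppose that $y\in[-1,1]^N$ has $\|y\|_2^2\geq\sigma^2N$ and $\|y-Py\|_2^2<c^2N$. Let the vectors $\alpha_a$ correspond to $Py$. Call an edge \textit{good} if $y$ and $Py$ differ by at most $\sigma/4$ on all its coordinates. If $c$ is small in terms of $\sigma$ and $|\Sigma|$, at most $\sigma^2|E|/4$ edges are not good. The tables of the left ends contribute at most $\sigma^2N/4$ to $\|y\|_2^2$. So the tables of the right ends of good edges contribute at least $\sigma^2N/2$ to $\|y\|_2^2$, and hence at least $3\sigma^2N/16$ to $\|Py\|_2^2$. This gives
\[\sum_{(a,b)\text{ good}}\|\alpha_b\|_2^2\geq3\sigma^2|E|/16.\]
Every end $a$ of a good edge has $\|\alpha_a\|_1\leq2$. Label these vertices independently, giving $a$ the label $i$ with probability at least $|\alpha_a(i)|/2$. A good edge $(a,b)$ is then satisfied with probability at least $\|\alpha_b\|_2^2/4$. So the value is at least $3\sigma^2/64>\zeta$, a contradiction.
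\end{proof}

\subsection{Correlation with a Gaussian vector}

A \textit{family} is a map $z\mapsto y_z$ from a finite set $Z$ to $\R^N$. We regard it as a random vector $y$, with $z$ uniform, and write $\Var y=\E\|y-\E y\|_2^2$. Define
\[\Psi(y)=\max\E\langle\xi,y\rangle,\]
where the maximum is over all couplings of $y$ with a standard Gaussian vector $\xi$. The function $\Psi$ is subadditive and is invariant under translations and orthogonal maps.

Call $y$ \textit{tame} if $Z$ has successively finer partitions, starting with the trivial one, such that the $j$th has $O(4^j)$ classes and $y$ has diameter at most $5\cdot2^{-j}$ on each class. The implied constant is the one in (I). Orthogonal projections of tame families are tame.

\begin{lemma}\label{lem:gauss}
Let $y$ be tame, let $y'$ be an independent copy, and let $P$ be an orthogonal projection.
\begin{enumerate}[label=(\alph*)]
\item If $\Var y\leq\sigma^2\leq1$, then $\Psi(y)=O(\sigma^{1/3})$.
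\item If $\|(I-P)(y-y')\|_2\geq a$ with probability at least $a>0$, then $\Psi(y)\geq\Psi(Py)+\kappa(a)$, where $\kappa(a)>0$ depends only on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Dudley's chaining. Let $y^{(j)}$ be the conditional expectation of $y$ on the $j$th partition. The family $y^{(j+1)}-y^{(j)}$ takes $O(4^j)$ values, each of norm $O(2^{-j})$. Summing the bounds for the corresponding Gaussian maxima gives
\begin{equation}\label{eq:chain}
\E\max_z|\langle\xi,y_z-y_z^{(j)}\rangle|=O\big(2^{-j}\sqrt{j+1}\big).
\end{equation}
The family $y^{(j)}-\E y$ spans $O(4^j)$ dimensions and has variance at most $\sigma^2$, so $\Psi(y^{(j)})=O(2^j\sigma)$. Choosing $2^j$ close to $\sigma^{-1/2}$ proves (a).

For (b), couple $\xi$ and $y$ so that $\E\langle\xi,Py\rangle=\Psi(Py)$ and $(I-P)\xi$ is independent of $(P\xi,y)$. Then $\E\langle\xi,y\rangle=\Psi(Py)$. Take an independent copy $(\xi',y')$, and exchange $y$ and $y'$ whenever $S=\langle\xi-\xi',y'-y\rangle$ is positive. By symmetry this gives another coupling, and it increases $\E\langle\xi,y\rangle$ by $\frac12\E\max\{S,0\}$.

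Write $S=S_1+S_2$, where $S_1=\langle P(\xi-\xi'),y'-y\rangle$. By~\eqref{eq:chain} for $Py$ with $j=0$, we have $\E|S_1|=O(1)$. Given $P\xi,P\xi',y,y'$, the variable $S_2$ is a centered Gaussian of variance $2\|(I-P)(y-y')\|_2^2$. With probability at least $a/2$, this variance is at least $2a^2$ and $|S_1|=O(1/a)$. So $\E\max\{S,0\}$ is bounded below in terms of $a$.
\end{proof}

\subsection{The reduction}

Let $P$ be given by Lemma~\ref{lem:subspace}. Let $L\geq2$ be a large constant integer, put $J=LN$, and let $n\geq N^2$ be a multiple of $4J$. Split a set $V$ of $n$ vertices into halves $Z$ and $X$. Split $Z$ into equal groups $Z_1,\dots,Z_J$, and write $t(z)$ for the index of the group of $z$. Split $X$ into $2N$ equal groups $X_u^+,X_u^-$, for $u\in[N]$.

Sample independent standard Gaussian vectors $\xi_1,\dots,\xi_J\in\R^N$, and put
\[\eta=\frac1{\log N},\qquad\theta=\frac{\eta n^4}{8\sqrt N}.\]
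For $Q\in\{0,P,I\}$, let $G_Q$ be the complete graph on $V$ in which the edges between $Z_t$ and $X_u^\pm$ have weight $\frac12\mp\eta(Q\xi_t)_u$ and all other edges have weight $\frac12$. With probability $1-o(1)$, all weights lie in $[1/4,3/4]$.

Apply Theorem~\ref{thm:compare} to $G_Q$, and fix a large constant $i$. For a permutation $\pi$ of $V$, define a family $y^{Q,\pi}$ on $Z$ by
\[y^{Q,\pi}_z(u)=\frac1{n^2\sqrt N}\Big(\avg_{x\in X_u^+}\rho_i(\pi z,\pi x)-\avg_{x\in X_u^-}\rho_i(\pi z,\pi x)\Big).\]
We write $y^Q$ when $\pi$ is the identity. The coordinates are at most $1/(2\sqrt N)$ in absolute value. By (I), the family takes $O(4^i)$ values. It is also tame: if $\pi z$ and $\pi z'$ lie in one class of $\cP_j$, then $\rho_i(\pi z,\cdot)$ and $\rho_i(\pi z',\cdot)$ differ by at most $5\cdot2^{-j}n^2$, so every coordinate of $y_z-y_{z'}$ is at most $10\cdot2^{-j}/\sqrt N$ in absolute value. (From now on we allow the constant $10$ in place of $5$ in the definition of tameness; this affects only the implied constants in Lemma~\ref{lem:gauss}.)

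\begin{lemma}\label{lem:key}
Let $\delta>0$. If $i$ is large in terms of $\delta$, and $L$ is large in terms of $i$ and $\delta$, then with probability $1-o(1)$, for all $Q,Q'\in\{0,P,I\}$ and all $\pi$,
\[\crs(G_{Q'})\leq\crs(G_Q)+\theta\big(\Psi(Qy^Q)-\Psi(Q'y^{Q,\pi})+\delta\big).\]
\end{lemma}

\begin{proof}
We need two events, each of probability $1-o(1)$. The first is that, for each $Q$, each $q$, and every partition $\cP$ of $V$ into $q$ classes,
\begin{equation}\label{eq:event}
\|G_Q-G_0\|_\cP=O(\eta n^2)\min\Big\{1,\ \frac{\sqrt{\log2q}+q/\sqrt J}{\sqrt N}\Big\}.
\end{equation}
The first bound holds once $\sum_t\|\xi_t\|_2^2\leq2JN$. For the second, write the seminorm as a maximum over signs attached to the pairs of classes. By averaging over one representative of each group, we may assume that every group lies in a single class. So the seminorm is at most $\eta n^2/(8JN)$ times the largest of the sums $\sum_{t,u}b_{tu}(Q\xi_t)_u$, where $b$ ranges over a fixed list of at most $2^{q^2}q^{J+2N}$ matrices with entries in $[-2,2]$. Each sum is a centered Gaussian of variance at most $4JN$. Their maximum is $O(\sqrt{JN(q^2+J\log2q)})$ except with probability $e^{-q^2-J}$. Summing over $q$ proves~\eqref{eq:event}.

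Now let $q=O(4^i)$ bound the number of values of our families. The second event is that, for every $N\times q$ matrix $B$ with orthonormal columns, the empirical distribution of the vectors $B^\top\xi_t$ is within $L^1$-Wasserstein distance $\delta/4$ of the standard Gaussian on $\R^q$. For fixed $B$, this distance has expectation $o(1)$ and is a $J^{-1/2}$-Lipschitz function of $(\xi_1,\dots,\xi_J)$. So it exceeds $\delta/8$ with probability $e^{-\Omega(\delta^2J)}$. With probability $1-o(1)$, the matrix with rows $\xi_t$ has norm at most $3\sqrt J$, and then the distance is $3$-Lipschitz in $B$ for the Frobenius norm. A union bound over a net of $e^{O_{q,\delta}(N)}$ matrices $B$ completes the argument when $L$ is large.

An optimal coupling of two uniform distributions on $Z$ can be taken to be a permutation. So on the second event, every family $y$ with at most $q$ values, all in the unit ball, satisfies
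\begin{equation}\label{eq:emp}
\Big|\max_{\omega}\avg_{z\in Z}\langle\xi_{t(z)},y_{\omega z}\rangle-\Psi(y)\Big|\leq\delta/4,
\end{equation}
where $\omega$ ranges over the permutations of $Z$.

Choose $\omega$ attaining this maximum for $Q'y^{Q,\pi}$, and extend it by the identity on $X$. Apply (III) to $G=G_Q$ and to the image $G'$ of $G_{Q'}$ under $\pi\omega$. By the definitions and~\eqref{eq:emp}, the linear term equals
\[\theta\avg_z\langle\xi_{t(z)},Qy^Q_z\rangle-\theta\avg_z\langle\xi_{t(z)},Q'y^{Q,\pi}_{\omega z}\rangle\leq\theta\big(\Psi(Qy^Q)-\Psi(Q'y^{Q,\pi})+\delta/2\big).\]
Since $G_0$ is invariant under permutations, \eqref{eq:event} gives
\[\|G'-G\|_{\cP_j}=O(\theta/n^2)\min\big\{\sqrt N,\ \sqrt{j+1}+4^j/\sqrt{LN}\big\}.\]
Thus $\|G'-G\|_{\cP_i}^2=o(\theta)$. Splitting the remaining sum in (III) at $2^j=N^{1/2}L^{1/4}$ shows that it contributes $O(\theta)(2^{-i}\sqrt{i+1}+L^{-1/4})$. Together these terms are at most $\delta\theta/2$.
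\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first show that, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:gain}
\crs(G_I)\leq\crs(G_0)-(c_0-\delta)\theta.
\end{equation}
Since $\crs(G_0)=\Omega(n^4)$, property (I) for $G_0$ shows that $\Omega(n^2)$ pairs of vertices have $\rho\geq c_1n^2$, for some absolute $c_1>0$. Fix $j$ with $5\cdot2^{-j}\leq c_1/10$, and take $i\geq j$. Some two classes $B,B'\in\cP_j$ contain $\Omega(n^2)$ of these pairs, and so have $\Omega(n)$ vertices each. We have $\rho_i\leq0.1c_1n^2$ within each class and $\rho_i\geq0.8c_1n^2$ between them.

Choose $\pi$ to send a positive proportion of $Z$ into each of $B$ and $B'$, and to send $X_u^+$ into $B$ and $X_u^-$ into $B'$ for a positive proportion of the indices $u$. Then $\|y_z^{0,\pi}-y_{z'}^{0,\pi}\|_2=\Omega(1)$ whenever $\pi z\in B$ and $\pi z'\in B'$. Lemma~\ref{lem:gauss}(b), with the zero projection, gives $\Psi(y^{0,\pi})\geq c_0$. Now~\eqref{eq:gain} follows from Lemma~\ref{lem:key} with $(Q,Q')=(0,I)$.

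We fix the constants in the following order. Choose $\sigma$ so that the bound in Lemma~\ref{lem:gauss}(a) is at most $c_0/2$. Let $c$ be given by Lemma~\ref{lem:subspace}, and put
\[\kappa_0=\min\big\{c_0/2,\ \kappa(\min\{c,\sigma^2\})\big\},\qquad\delta=\kappa_0/10.\]
Choose $i$ and $L$ by Lemma~\ref{lem:key}, and let $q$ bound the number of values of our families. Choose $\beta<1/2$ so that the bound in Lemma~\ref{lem:gauss}(a) for variance $4\beta^2$ is at most $\delta$. Finally, take $T\geq(2/\beta)^q/\beta^2$. Recall that $c$ does not depend on $T$.

\smallskip\noindent\textit{The formula is unsatisfiable.} Let $y=y^P$. Suppose first that $\Var y\leq\sigma^2$. Then $\Psi(Py)\leq c_0/2$, and Lemma~\ref{lem:key} with $(Q,Q')=(P,0)$ gives $\crs(G_0)\leq\crs(G_P)+(c_0/2+\delta)\theta$. We combine this with~\eqref{eq:gain}.

Otherwise, let $y'$ be an independent copy of $y$. Then $\E\|y-y'\|_2^2>2\sigma^2$ and $\|y-y'\|_\infty\leq N^{-1/2}$. So with probability at least $\sigma^2$ we have $\|y-y'\|_2\geq\sigma$, and hence $\|(I-P)(y-y')\|_2\geq c$. Lemma~\ref{lem:gauss}(b) gives $\Psi(y)\geq\Psi(Py)+\kappa_0$, and we apply Lemma~\ref{lem:key} with $(Q,Q')=(P,I)$. In both cases,
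\[\crs(G_P)-\crs(G_I)\geq(\kappa_0-2\delta)\theta=\tfrac45\kappa_0\theta.\]

\noindent\textit{The formula is satisfiable.} Let $x\in\{\pm1\}^N$ be fixed by $P$, and let $y=y^I$. Color each index $u$ by the list of numbers $\sqrt Ny_z(u)$, one for each value of $y$, rounded to multiples of $\beta$. There are at most $(2/\beta)^q\leq\beta^2T$ colors. Sort the indices by color, so that all but $\beta^2T$ of the $T$ blocks become monochromatic, and then change the signs of the coordinates according to $x$.

This signed permutation of coordinates is realized by a permutation $\pi$ that fixes $Z$ pointwise and permutes the groups $X_u^\pm$. Hence $\Psi(y^{I,\pi})=\Psi(y)$. Each $y_z^{I,\pi}$ is within distance $2\beta$ of a vector that is a multiple of $x$ on every block, and $P$ fixes all such vectors. So $\Var((I-P)y^{I,\pi})\leq4\beta^2$, and subadditivity gives $\Psi(Py^{I,\pi})\geq\Psi(y)-\delta$. By Lemma~\ref{lem:key} with $(Q,Q')=(I,P)$,
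\[\crs(G_P)-\crs(G_I)\leq2\delta\theta=\tfrac15\kappa_0\theta.\]

It remains to remove the weights. Choose $n\in[n_0,2n_0]$ divisible by $4J$; for large $s$ we have $n\geq N^2$. Compute the weights to accuracy $1/n$. Form simple graphs $G$ and $G'$ from $G_P$ and $G_I$ by keeping each edge independently with probability equal to its weight. By Hoeffding's inequality and a union bound, each is at cut distance $O(n^{-1/2})$ from the corresponding weighted graph with probability $1-o(1)$. By Theorem~\ref{thm:cut}, the crossing numbers change by $O(n^{7/2}\log n)=o(\theta)$. The theorem follows with $\gamma$ a rational approximation of $\kappa_0\theta/(3n^4)$, which is $\Omega(1/(\sqrt N\log N))$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Even if 3SAT needs time $2^{s/\log^{O(1)}s}$, our upper and lower bounds on the error differ by a power of $\log\log n$. We have not tried to optimize this power.

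\begin{problem}
Can error $O(n^4/\sqrt{\log n})$ be attained in polynomial time?
\end{problem}

\item In the proof of Theorem~\ref{thm:cut}, each of about $\log(1/d)$ scales contributes $O(dn^4)$. We do not know whether one pair of graphs can lose this much at every scale.

\begin{problem}
Is $|\crs(G)-\crs(G')|=O(d_\square(G,G')\,n^4)$ for all graphs $G,G'$ on the same $n$ vertices?
\end{problem}

\item All our arguments bend edges, so they do not apply to the straight-line drawings of~\cite{FPS}.

\begin{problem}
Can the rectilinear crossing number be approximated within $n^4/(\log n)^{\Omega(1)}$ in polynomial time?
\end{problem}
\end{itemize}

\end{document}
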